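\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Act}{\mathsf{Act}}
\newcommand{\OK}{\mathsf{Ok}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\after}{\mathsf{after}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\clt}{\mathsf{clt}}
\newcommand{\svr}{\mathsf{svr}}
\newcommand{\usvr}{\mathsf{usvr}}
\newcommand{\peer}{\mathsf{p2p}}
\newcommand{\usb}{\mathrel{\mathsf{usb}}}
\newcommand{\must}{\mathrel{\mathsf{must}}}
\newcommand{\mustp}{\mathrel{\mathsf{must}^{\mathsf{p2p}}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}

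\title{Testing clients and peers with one family of tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Must testing orders processes in three ways: as servers, as clients, and as
peers that have to satisfy one another. Bernardi and Hennessy characterised
these preorders by traces, ready sets and usability, with a separate argument
for each.

We obtain all three characterisations from one soundness argument and one
family of tests. The tests are built so that they cannot succeed unless the
process under test succeeds too. The proof is short and self-contained, and it
covers the full language, with divergence and infinite branching.
\end{abstract}

\maketitle

\section{Introduction}

In the testing theory of De Nicola and Hennessy \cite{DH84,Hen88}, a server may
be replaced by any other that is guaranteed to satisfy the same clients.
Bernardi and Hennessy \cite{BH15} put the corresponding question for clients,
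and for peers, whose interaction counts as a success only when both are
satisfied. This gives three preorders, $\sqsubseteq_\svr$, $\sqsubseteq_\clt$
and $\sqsubseteq_\peer$. The central theorem of \cite{BH15} describes each of
them by traces and ready sets. For clients and peers the description involves
\emph{usability}: behaviour is compared only where some partner could still
lead the process to success.

The proof of that theorem fills Sections~4 and~5 of \cite{BH15}, with twenty
numbered results. Completeness for clients is an induction on traces, which
relies on the preorder being inherited by derivatives. The peer preorder lacks
this property, so completeness for peers starts afresh. It uses four
constructions of tests, each divided into cases according to how far along the
trace the process can remain unsuccessful. Soundness is proved twice, and the
theorem for servers, taken in part from \cite{Hen88}, is needed on the way.

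The aim of this paper is to prove the same theorem by a single argument. Two
observations make this possible.

The first concerns tests. Write $\one$ for success. A classical test follows a
trace and may leave it at any point by a move to $\one$. For the trace $ab$ it
has the form
\[
  \tau.\one+\co a.(\tau.\one+\co b.E),
\]
where the ending $E$ depends on what is being observed. This is no use against
the client or peer $a.b.\one$, which is stranded if the test leaves early. The
remedy, already present in the peer tests of \cite[Section~5.3]{BH15}, is to
leave to a state that both succeeds and looks after the process:
\[
  \tau.(\one+\co a.\co b.\nil)+\co a.\bigl(\tau.(\one+\co b.\nil)+\co b.E\bigr).
\]
We build \emph{every} successful exit in this way, those in $E$ included. Then
the process succeeds in every maximal computation in which the test does. Only
computations that take no exit remain to be examined, and these are analysed as
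in the classical theory. One lemma verifies all the tests, for clients and for
peers, with no induction and no cases on when the process succeeds.

The second observation is that the two ways in which an interaction can go
wrong, namely that the process is left unsatisfied or that its partner is, have
the same form. In both, each side runs while avoiding a prescribed set of
states. With these two sets as parameters, the client half and the server half
of the peer theorem become one statement.

Section~\ref{sec:testing} fixes the language and the preorders, and
Section~\ref{sec:semantic} states the theorem. The argument is in
Section~\ref{sec:core}, which has subsections on preliminaries, soundness and
completeness. Section~\ref{sec:three} reads off the three characterisations.
Section~\ref{sec:conclusions} discusses earlier work and the scope of the
result. No result from the literature is assumed.

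\section{Testing processes}\label{sec:testing}

The setting is that of \cite{BH15}. Let $\Act$ be a set of actions with an
involution $a\mapsto\co a$, which we extend to sequences, and let
$\tau,\checkmark\notin\Act$. Processes are the terms of an infinitary CCS
\cite{Mil89},
\[
  p,q,t \;::=\; \one \;\mid\; C \;\mid\; \mu.p \;\mid\; \sum_{i\in I}p_i ,
\]
where $\mu\in\Act\cup\{\tau\}$, the set $I$ is countable, and $C$ is a constant
with a definition $C\eqdef p_C$. As in \cite{BH15}, we introduce constants
whenever we need them. We write $\nil$ for the empty sum, $+$ for binary sum,
$\bigoplus X$ for $\sum_{x\in X}\tau.x$ when $X$ is non-empty and countable,
and $\Omega$ for the constant $\Omega\eqdef\tau.\Omega$.

Transitions are generated by $\one\step{\checkmark}\nil$ and
$\mu.p\step{\mu}p$, together with the rules that a sum has the transitions of
its summands and a constant those of its body. Thus each process has countably
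many transitions and countably many reachable states. A process is
\emph{successful} if it has a $\checkmark$-transition, and $\OK$ is the set of
successful processes. It is \emph{stable} if it has no $\tau$-transition. Its
\emph{ready set} is $S(p)=\{a\in\Act\mid p\step{a}\}$.

A \emph{path} is a finite or infinite sequence of consecutive transitions with
labels in $\Act\cup\{\tau\}$. Its \emph{trace} is the sequence of its labels in
$\Act$. A path \emph{diverges} if it is infinite and its trace is finite.
Throughout, $s$ is a finite trace, $w$ is a finite or infinite trace, and
$s\le w$ means that $s$ is a prefix of $w$, possibly $w$ itself.

The composition $p\parallel t$ takes a $\tau$-step when one side takes a
$\tau$-step, or when the two sides together perform complementary actions. A
\emph{computation} is a sequence of such steps. It is \emph{maximal} if it is
infinite or ends in a stable composition. A side \emph{succeeds} in a
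computation if at least one of its states there is successful.

\begin{defi}[Passing tests]
We write $t\must p$, and say that $t$ \emph{satisfies} $p$, if $p$ succeeds in
every maximal computation of $p\parallel t$. We write $p\mustp t$ if both sides
succeed in every such computation, that is, if $t\must p$ and $p\must t$.
\end{defi}

\begin{defi}[Testing preorders]\mbox{}
\begin{enumerate}
\item $p\sqsubseteq_\clt q$ if, for all $t$, $t\must p$ implies $t\must q$.
\item $p\sqsubseteq_\peer q$ if, for all $t$, $p\mustp t$ implies $q\mustp t$.
\item $p\sqsubseteq_\svr q$ if, for all $t$, $p\must t$ implies $q\must t$.
\end{enumerate}
\end{defi}

We use two immediate consequences of these definitions. The first is the usual
\emph{zipping} of paths. A maximal computation of $p\parallel t$ unzips into a
path from $p$ and a path from $t$ with complementary traces, such that
\begin{equation}\label{eq:zip}
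\parbox{0.8\textwidth}{either one of the paths is infinite, or both are finite
and the composition of their last states is stable.}
\end{equation}
Conversely, any two paths with complementary traces zip into a computation:
synchronise their visible actions in order and interleave their $\tau$-steps.
This computation is maximal if \eqref{eq:zip} holds.

The second is that $\one+t$ is successful and has the same $\tau$-transitions
and visible transitions as $t$. Hence
\begin{equation}\label{eq:one}
  p\must \one+t \ \text{ always holds,}\qquad\text{and}\qquad
  \one+t\must p \iff t\must p .
\end{equation}

\section{Semantic characterisations}\label{sec:semantic}

Let $G$ be a set of processes. A path \emph{avoids} $G$ if none of its states,
endpoints included, lies in $G$. We write $p\wt{w}_G$ if some path from $p$
with trace $w$ avoids $G$, and $p\wt{s}_G p'$ if some finite such path, with
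trace $s$, ends in $p'$. Put
\[
  \after_G(p,s)=\{p'\mid p\wt{s}_G p'\},\qquad
  \Acc_G(p,s)=\{S(p')\mid p'\in\after_G(p,s),\ p'\text{ stable}\}.
\]
We write $p\Downarrow_G w$ if no diverging path from $p$ avoids $G$ and has a
trace $s\le w$.

For $G=\emptyset$ we drop the subscript. We then have the standard weak
transitions and acceptance sets, and $p\Downarrow w$ is the standard
convergence predicate: no state reached by a prefix of $w$ can perform
infinitely many consecutive $\tau$-steps. For $G=\OK$ we have the
\emph{unsuccessful} traces and acceptance sets of \cite{BH15}.

\begin{defi}[Usability]\label{def:usb}
A process is \emph{usable} if some process satisfies it. Usability along a
trace is defined by induction:
\begin{enumerate}[label=(\alph*)]
\item $p\usb\varepsilon$ if $p$ is usable;
\item $p\usb as$ if $p$ is usable and, in case $p\wt{a}_\OK$, also
  $\bigl(\bigoplus\after_\OK(p,a)\bigr)\usb s$.
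\end{enumerate}
For infinite $w$, $p\usb w$ means that $p\usb s$ for all $s\le w$. The
\emph{usable actions} of $p$ after $s$ are
\[
  \ua(p,s)=\{a\in\Act\mid p\wt{sa}_\OK\text{ implies }p\usb sa\}.
\]
\end{defi}

\begin{defi}[Semantic client-preorder]
Let $p\preceq_\clt q$ if, for every $w$ with $p\usb w$:
\begin{enumerate}[label=(C\arabic*)]
\item if $w$ is finite then $q\usb w$;
\item if $q\wt{w}_\OK$ then $p\wt{w}_\OK$;
\item if $w$ is finite and $B\in\Acc_\OK(q,w)$, then
  $A\cap\ua(p,w)\subseteq B$ for some $A\in\Acc_\OK(p,w)$.
\end{enumerate}
\end{defi}

\begin{defi}[Semantic peer-preorder]\label{def:peer}
Let $p\preceq_\usvr q$ if, for every $w$ with $p\usb w$ and $p\Downarrow w$:
\begin{enumerate}[label=(P\arabic*)]
\item if $w$ is finite then $q\Downarrow w$;
\item if $q\wt{w}$ then $p\wt{w}$;
\item if $w$ is finite and $B\in\Acc(q,w)$, then $A\cap\ua(p,w)\subseteq B$
  for some $A\in\Acc(p,w)$.
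\end{enumerate}
Let $p\preceq_\peer q$ if $p\preceq_\clt q$ and $p\preceq_\usvr q$.
\end{defi}

The semantic server-preorder $\preceq_\svr$ is defined like $\preceq_\usvr$,
but without the premise $p\usb w$ and with $A\subseteq B$ in (P3). (Its
definition in \cite{BH15} also mentions the usability of servers. As noted
there, this is vacuous, since every server satisfies $\one$.)

\begin{thm}[{\cite[Theorems 3.13, 3.20 and 3.15]{BH15}}]\label{thm:main}
For all processes $p$ and $q$:
\begin{enumerate}
\item $p\sqsubseteq_\clt q$ if and only if $p\preceq_\clt q$;
\item $p\sqsubseteq_\peer q$ if and only if $p\preceq_\peer q$;
\item $p\sqsubseteq_\svr q$ if and only if $p\preceq_\svr q$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:three}.

\section{Characterising the behaviour in either role}\label{sec:core}

Fix a pair $(G,H)$, which is either $(\OK,\emptyset)$, the \emph{client mode},
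or $(\emptyset,\OK)$, the \emph{server mode}. A maximal computation of
$p\parallel t$ \emph{fails} if the path of $p$ avoids $G$ and the path of $t$
avoids $H$. We write $p\perp t$ if no maximal computation fails. Thus
\[
  p\perp t \quad\text{means}\quad
  \begin{cases}
    t\must p &\text{in client mode,}\\
    p\must t &\text{in server mode.}
  \end{cases}
\]
We show that the following two relations coincide.

\begin{defi}\label{def:modes}
Let $p\sqsubseteq_G q$ if $q\perp t$ for every $t$ such that $t\must p$ and
$p\perp t$. Let $p\preceq_G q$ if, for every $w$ with $p\usb w$ and
$p\Downarrow_G w$:
\begin{itemize}
\item[(D)] if $w$ is finite then $q\Downarrow_G w$;
\item[(T)] if $q\wt{w}_G$ then $p\wt{w}_G$;
\item[(R)] if $w$ is finite and $B\in\Acc_G(q,w)$, then
  $A\cap\ua(p,w)\subseteq B$ for some $A\in\Acc_G(p,w)$.
\end{itemize}
\end{defi}

\subsection{Preliminaries}

We first unfold Definition~\ref{def:usb}. Call a \emph{set} of processes usable
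if a single process satisfies all its members. In particular the empty set is
usable.

\begin{lem}\label{lem:usb}
Write $X_s$ for $\after_\OK(p,s)$.
\begin{enumerate}
\item If $t\must p$ and $t\wt{\co s}t'$, then $t'$ satisfies every member of
  $X_s$.
\item $p\usb w$ if and only if $X_s$ is usable for every $s\le w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $p'\in X_s$, zipping gives a computation from $p\parallel t$ to
$p'\parallel t'$ in which $p$ does not succeed. So $p'$ must succeed in every
maximal continuation of it.

(2) The process $p$ is usable exactly when $X_\varepsilon$ is. If $p$ is
successful both statements hold; otherwise $p\in X_\varepsilon$ and (1)
applies.

Next, if $t$ satisfies every member of a non-empty countable set $X$ disjoint
from $\OK$, then it satisfies $\bigoplus X$. Indeed, in a maximal computation
$\bigoplus X$ either moves to some $x\in X$, or never moves, in which case we
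pick any $x\in X$. Replacing $\bigoplus X$ by $x$, and deleting the move if
there is one, gives a maximal computation of $x\parallel t$. There $x$
succeeds, in a state other than $x$, and that state also occurs in the original
computation.

It suffices to prove (2) for finite $w$, which we do by induction, for all $p$
at once. The case $w=\varepsilon$ has been settled. Let $w=as$. If $X_a$ is
empty then so is every $X_{as'}$, and both sides say that $p$ is usable.
Otherwise $\after_\OK(\bigoplus X_a,s')$ is $X_{as'}$ for $s'\ne\varepsilon$,
and is $X_a\cup\{\bigoplus X_a\}$ for $s'=\varepsilon$. The latter set is
usable exactly when $X_a$ is. So by induction $\bigoplus X_a\usb s$ holds if
and only if $X_{as'}$ is usable for all $s'\le s$, as required.
\end{proof}

The next lemma says that the premises of $\preceq_G$ hold along any trace that
a suitable partner can offer.

\begin{lem}\label{lem:partner}\mbox{}
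\begin{enumerate}
\item If $t\must p$ and $t\wt{\co w}$, then $p\usb w$.
\item If $p\perp t$ and $t\wt{\co w}_H$, then $p\Downarrow_G w$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) combines the two parts of Lemma~\ref{lem:usb}. For (2), a diverging
path from $p$ that avoids $G$ and has trace $s\le w$ would zip with an initial
part of the path of $t$ into a failing computation.
\end{proof}

\subsection{Soundness}

\begin{prop}[Soundness]\label{prop:sound}
$p\preceq_G q$ implies $p\sqsubseteq_G q$.
\end{prop}

\begin{proof}
Let $t\must p$ and $p\perp t$, and suppose that a maximal computation of
$q\parallel t$ fails. Unzip it into a path $\pi$ from $q$ that avoids $G$ and
has trace $w$, and a path $\rho$ from $t$ that avoids $H$ and has trace
$\co w$. By Lemma~\ref{lem:partner} we have $p\usb w$ and $p\Downarrow_G w$, so
(D), (T) and (R) hold at $w$.

By (T), some path from $p$ with trace $w$ avoids $G$. If $\rho$ were infinite,
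the two would zip into a failing computation of $p\parallel t$. So $\rho$ is
finite. Hence $w$ is finite, and $\pi$ is finite by (D). The two paths
therefore end in states $q'$ and $t'$ with $q'\parallel t'$ stable.

By (R) there is a stable $p'$ with $p\wt{w}_G p'$ and
$S(p')\cap\ua(p,w)\subseteq S(q')$. Since $p\perp t$, the composition
$p'\parallel t'$ is not stable, so $t'\step{\co a}$ for some $a\in S(p')$. Then
$t\wt{\co{wa}}$, and Lemma~\ref{lem:partner}(1) gives $p\usb wa$. Thus
$a\in\ua(p,w)$, and so $a\in S(q')$. This contradicts the stability of
$q'\parallel t'$.
\end{proof}

\subsection{Completeness}

Fix $p$ and $w$ with $p\usb w$ and $p\Downarrow_G w$. Whenever
$\after_\OK(p,s)$ is usable, choose a process $h_s$ that satisfies all its
members, and define the \emph{exit}
\[
  e_s=\one+h_s .
\]
By \eqref{eq:one}, $e_s$ is successful and satisfies every member of
$\after_\OK(p,s)$. By Lemma~\ref{lem:usb}(2), $e_s$ is defined for every
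$s\le w$. If $w$ is finite and $a\in\ua(p,w)$, then $e_{wa}$ is defined too,
because either $p\usb wa$ or $\after_\OK(p,wa)$ is empty.

The test is $T=T_\varepsilon$, where
\[
  T_s\eqdef\tau.e_s+\co a.T_{sa}\quad\text{whenever } sa\le w,
  \qquad\qquad
  T_w\eqdef E\quad\text{if $w$ is finite.}
\]
The ending $E$ is specified in the following lemma. In each case no $T_s$ is
successful, and so
\begin{equation}\label{eq:spine}
  \text{the path through the states $T_s$ has trace $\co w$ and avoids $H$.}
\end{equation}

\begin{lem}[The tests]\label{lem:test}
We have $T\must p$ and $p\perp T$ in each of these cases:
\begin{itemize}
\item[(d)] $w$ is finite and $E=\tau.e_w$;
\item[(t)] $p\wt{w}_G$ does not hold, and $E=\Omega$ if $w$ is finite;
\item[(r)] $w$ is finite and $E=\sum_{a\in Y}\co a.e_{wa}$, where $Y$ is a
  countable subset of $\ua(p,w)$ that meets every $A\in\Acc_G(p,w)$.
\end{itemize}
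\end{lem}

\begin{proof}
We show that in every maximal computation of $p\parallel T$, either both sides
succeed or $p$ visits $G$. This suffices. Since $G\subseteq\OK$, it gives
$T\must p$, which is $p\perp T$ in client mode. In server mode $G$ is empty, so
it also gives $p\must T$.

Suppose that the test takes an exit $e_s$. It then succeeds, and at that moment
$p$ has performed the trace $s$. Either $p$ has already succeeded, or its
current state lies in $\after_\OK(p,s)$ and is satisfied by $e_s$. So both
sides succeed.

Now suppose, for a contradiction, that the test takes no exit and $p$ avoids
$G$. Then the trace of $p$ is $w$ or a prefix of it, so its path does not
diverge, because $p\Downarrow_G w$. Consequently, if the test stays in one
state from some point on, the computation is finite and that state is stable.
For $s\ne w$ the state $T_s$ is not stable, so the test leaves it, necessarily
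for the next state in \eqref{eq:spine}. Hence $p\wt{w}_G$, which rules out case
(t).

In cases (d) and (r) every move of $T_w$ is an exit, so the test stays in
$T_w$, and the computation ends in a stable $p'\parallel T_w$. In case (d) this
is impossible, since $T_w$ is not stable. In case (r) the set $S(p')$ belongs
to $\Acc_G(p,w)$, so it meets $Y$, and a synchronisation is possible. This is
again a contradiction.
\end{proof}

\begin{prop}[Completeness]\label{prop:complete}
Suppose $p\sqsubseteq_G q$. Then $p\preceq_G q$. In client mode, moreover,
$q\usb w$ for every finite $w$ with $p\usb w$ and $p\Downarrow_G w$.
\end{prop}

\begin{proof}
Let $p\usb w$ and $p\Downarrow_G w$. By hypothesis, $q\perp T$ for each test
$T$ of Lemma~\ref{lem:test}.

(D) Take the test (d). By \eqref{eq:spine} and Lemma~\ref{lem:partner}(2),
$q\Downarrow_G w$. In client mode $q\perp T$ means $T\must q$, and so
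Lemma~\ref{lem:partner}(1) also gives $q\usb w$.

(T) Suppose that $q\wt{w}_G$ holds and $p\wt{w}_G$ does not. Take the test (t).
The path \eqref{eq:spine}, continued by the loop of $\Omega$ if $w$ is finite,
is infinite and avoids $H$. It zips with the path of $q$ into a failing
computation, contradicting $q\perp T$.

(R) Suppose that $q\wt{w}_G q'$ with $q'$ stable, and that no
$A\in\Acc_G(p,w)$ has $A\cap\ua(p,w)\subseteq S(q')$. Then the countable set
\[
  Y=\Bigl(\ua(p,w)\cap\bigcup\Acc_G(p,w)\Bigr)\setminus S(q')
\]
meets every $A\in\Acc_G(p,w)$, so we may take the test (r). As $Y$ is disjoint
from $S(q')$, the composition $q'\parallel T_w$ is stable. The path of $q$ and
the path \eqref{eq:spine} therefore zip into a failing computation,
contradicting $q\perp T$.
\end{proof}

\section{Characterising clients, peers and servers}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
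(1) In client mode, the relation $\sqsubseteq_\OK$ is $\sqsubseteq_\clt$ by
definition. No process satisfies a client that can perform infinitely many
consecutive $\tau$-steps while avoiding $\OK$. So by Lemma~\ref{lem:usb}(2),
usability along $w$ implies $\Downarrow_\OK w$. It follows that the premise of
$\preceq_\OK$ is just $p\usb w$, and that (C1) implies (D). The clauses (C2)
and (C3) are (T) and (R). Thus $p\preceq_\clt q$ implies $p\sqsubseteq_\clt q$
by Proposition~\ref{prop:sound}. The converse is
Proposition~\ref{prop:complete}, whose last sentence supplies (C1).

(2) The statement $p\sqsubseteq_\peer q$ is the conjunction of
\begin{enumerate}[label=(\roman*)]
\item for all $t$, $p\mustp t$ implies $t\must q$;
\item for all $t$, $p\mustp t$ implies $q\must t$.
\end{enumerate}
Clearly $p\sqsubseteq_\clt q$ implies (i). Conversely, assume (i) and let
$t\must p$. By \eqref{eq:one} we have $p\mustp\one+t$, so $\one+t\must q$, and
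so $t\must q$. Hence (i) is equivalent to $p\sqsubseteq_\clt q$, and by (1) to
$p\preceq_\clt q$.

Statement (ii) is $p\sqsubseteq_\emptyset q$, in server mode. By
Propositions~\ref{prop:sound} and~\ref{prop:complete} it is equivalent to
$p\preceq_\emptyset q$, which is word for word $p\preceq_\usvr q$.

(3) Apply the two propositions in server mode to $\one+p$ and $\one+q$. By
\eqref{eq:one}, $\one+p\sqsubseteq_\emptyset\one+q$ is equivalent to
$p\sqsubseteq_\svr q$. All the sets $\after_\OK(\one+p,s)$ are empty, so
$\one+p\usb w$ for every $w$ and $\ua(\one+p,s)=\Act$ for every $s$. Adding
$\one$ does not affect traces, convergence or acceptance sets. Hence
$\one+p\preceq_\emptyset\one+q$ is equivalent to $p\preceq_\svr q$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} and the notions in its statement are due to Bernardi and
Hennessy \cite{BH15}, who report that the material first appeared in Bernardi's
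thesis \cite{Ber13}. Several of our ingredients are also theirs. The soundness
argument follows their pattern of unzipping a computation and zipping it again,
which is standard in testing theory \cite{DH84,Hen88}.
Lemmas~\ref{lem:usb} and~\ref{lem:partner}(1) have counterparts in Sections~4.1
and~5.1 of \cite{BH15}. Adding $\one$ to a server to make it a peer is the idea
of their Proposition~3.16, although we do not need the server theorem to
justify it. Exits of the form $\tau.(\one+h)$ occur in their Section~5.3, where
they refine the classical tests for convergence and acceptance
\cite{DH84,Hen88}.

What is new is the way these are combined. Definition~\ref{def:modes} turns the
client and peer theorems into one equivalence. Exits are chosen for possibly
empty sets of residuals, which removes the case distinctions on the longest
unsuccessful prefix. Lemma~\ref{lem:test} then checks every test, and the
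success of both parties, at once. The induction over derivatives in the client
proof is no longer needed, and the server theorem is a consequence instead of a
prerequisite.

The proof also gives two small additions to the theory. The auxiliary relation
$\preceq_\usvr$ has a testing meaning of its own: $p\preceq_\usvr q$ holds
exactly when $q$ satisfies every $t$ with $p\mustp t$. And clause (C1) may be
weakened to $q\Downarrow_\OK w$, so that usability is only ever asked of the
process being replaced.

Later work has taken other directions. Bernardi and Francalanza \cite{BF18}
characterise the usable clients in finite-branching systems, and obtain
coinductive characterisations and decidability results for client preorders.
Bernardi, Castellani, Laforgue and Stefanesco \cite{BCLS25} give a
constructive, mechanised treatment of the server preorder under asynchrony;
they too generate tests from a trace and a variable ending. Bernardi,
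F\'er\'ee and Lopez \cite{BFL26} give one proof for synchronous and
asynchronous communication, with and without value passing. Their uniformity is
across models of communication, for servers with finite-image behaviour. Ours
is across the three roles, with no finiteness assumption.

We have not treated the equational theories for finite processes in Sections~6
and~7 of \cite{BH15}, which are a separate result. As printed in the arXiv
version, those for clients and peers need an amendment. The law (S2) there has
the instance
\[
  a.\nil+\tau.\one \;=\; \tau.(a.\nil+\one)+\tau.\one .
\]
The process $\one+\co a.\nil$ and the right-hand side satisfy each other. But
$\one+\co a.\nil$ does not satisfy the left-hand side, because of the
synchronisation on $a$. This has no bearing on Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Future work.}
It would be worth finding the side conditions that repair these equational
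theories. Another question is whether tests with exits can be combined with the
methods of \cite{BCLS25,BFL26} to characterise clients and peers under
asynchronous communication.

\end{document}
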